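\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Bilipschitz polynomial invariants from moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cahill, Iverson, and Mixon proved that a finite subgroup of $O(d)$ has bilipschitz polynomial invariants on the sphere exactly when its action there is free, in which case $2d-1$ polynomials suffice.
We give a short elementary proof based on the Cauchy--Schwarz inequality and a count of monomials.
\end{abstract}

\section{Introduction}

Given a finite group of orthogonal matrices, one can tell its orbits apart by evaluating invariant polynomials.
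For computation, one would also like the distance between the resulting values to be comparable to the distance between the orbits.
Cahill, Iverson, and Mixon determined when this can be arranged on the unit sphere of $\mathbb{R}^d$: the action must be free, and then $2d-1$ polynomials are enough (Theorem~25 in~\cite{CahillIM:24}).
Their paper treats several topics, and this characterization is the result we reprove.
The original argument passes through the Riemannian geometry of the quotient and occupies four appendices in addition to the main text.
We replace it with two observations:

\medskip
\noindent
\textbf{Moments.}
The distance between the moments of two orbits dominates the \textit{product} of the distances from a point of one orbit to all points of the other.
One factor is the quotient distance, and freeness keeps the others away from zero.

\medskip
\noindent
\textbf{Relations.}
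If $f$ is a list of at least $2d$ polynomials, then the differences $f(x)-f(y)$ over the sphere satisfy a homogeneous polynomial equation.
Any direction that violates this equation can be projected away without losing stability.

\medskip

Section~\ref{sec.statement} fixes notation and states the theorem.
Sections~\ref{sec.moments} and~\ref{sec.reduction} each prove one of the above observations, and Section~\ref{sec.proof} deduces the theorem from them.
The proof relies only on linear algebra, calculus, and compactness.
It also supplies an explicit map for every free action, with degree at most the order of the group and with distortion bounded in terms of that order alone.

\subsection{Related work}

We group the earlier work according to the role it plays in our argument.

\subsubsection{Bilipschitz invariants}

To obtain a bilipschitz map from a free action, the proof in~\cite{CahillIM:24} interpolates gradients along each orbit, averages over the group, passes to a finite subcover, and appends separating invariants from Hilbert's finiteness theorem.
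The result is a smooth embedding of the quotient manifold, which is shown to be bilipschitz using Riemannian coverings, tubular neighborhoods, and geodesically convex sets.
Semialgebraic dimension theory then reduces the target dimension.
An explicit map is given there for abelian groups (Theorem~30), and its analysis uses the same Riemannian tools.
We avoid all of these steps.
For the necessity of freeness, which is the easy direction, we keep the derivative argument of Theorem~21 in~\cite{CahillIM:24} and include a condensed version of it; see~\cite{Qaddura:24} for its extension to compact groups.
Subsequent work such as~\cite{BlumSmithEtal:25,CahillIMW:26} pursues embeddings of small distortion, and we are not aware of a second proof of the characterization.

\subsubsection{Invariant theory and the method of moments}

Noether~\cite{Noether:16} showed that the orbit averages of monomials of degree at most $|G|$ generate the invariants of a finite group $G$.
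These averages are the moments used in orbit recovery~\cite{BandeiraEtal:23}, and they are the coordinates of our map.
The polynomial $\prod_{g\in G}\|x-gy\|^2$ is a familiar device for separating orbits; for instance, it serves this purpose in a commented-out passage of the arXiv source of~\cite{CahillIM:24}.
Similar products appear as test functions when comparing finitely supported measures by their moments~\cite{WuY:20}.
Our contribution here is to express this product as an indefinite quadratic form in the \textit{difference} of two moment vectors, which is what yields a Lipschitz estimate.
The passage from a kernel to such a form is modeled on Schoenberg's treatment of definite kernels~\cite{Schoenberg:38}.

\subsubsection{Projections}

The idea of projecting along a direction that avoids all secants goes back to Whitney's embedding theorem, and an algebraic version bounds the size of separating sets~\cite{Dufresne:08}.
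The closest precedent for Section~\ref{sec.reduction} is Lemma~3.2 of Birbrair, Fernandes, and Jelonek~\cite{BirbrairFJ:20}, which gives a bilipschitz projection of any closed $k$-dimensional semialgebraic set into $\mathbb{R}^{2k+1}$.
Their lemma would suffice for our dimension reduction, but it rests on the dimension theory of semialgebraic sets and their closures.
We borrow their concluding compactness step.
In place of dimension theory, we use the classical counting proof of algebraic dependence, and we then choose a direction as in Noether normalization.

\section{Polynomial invariants on the sphere}
\label{sec.statement}

Throughout, $G\leq O(d)$ is a finite group of order $m$, and $S$ is the unit sphere in $\mathbb{R}^d$.
The action on $S$ is \textbf{free} if the identity is the only member of $G$ that fixes a point of $S$.
We write $[x]$ for the orbit of $x$, and we measure distance in $S/G$ by
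\[
d([x],[y]):=\min_{g\in G}\|x-gy\|.
\]
A $G$-invariant map $f\colon\mathbb{R}^d\to\mathbb{R}^n$ is \textbf{bilipschitz on $S/G$} if there are $\alpha,\beta\in(0,\infty)$ with
\begin{equation}
\label{eq.bilipschitz}
\alpha\cdot d([x],[y])
\leq\|f(x)-f(y)\|
\leq\beta\cdot d([x],[y])
\qquad
\forall x,y\in S.
\end{equation}
The infimum of $\beta/\alpha$ is its \textbf{distortion}.
(When $d=1$, the quotient may be a single point, in which case \eqref{eq.bilipschitz} holds trivially.)

For an invariant polynomial map, only the lower bound is in question.
Indeed, the derivative of $f$ has norm at most some $\beta$ on the unit ball, and so
\[
\|f(x)-f(y)\|=\|f(x)-f(gy)\|\leq\beta\|x-gy\|
\]
for all $x,y\in S$ and $g\in G$.
Minimizing over $g$ gives the upper bound.

\begin{theorem}[cf.\ Theorem~25 in~\cite{CahillIM:24}]
\label{thm.main}
Let $G$ be a finite subgroup of $O(d)$.
Each of the following statements implies the other two:
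\begin{itemize}
\item[(a)]
The action of $G$ on $S$ is free.
\item[(b)]
For some $n$, a $G$-invariant polynomial map $\mathbb{R}^d\to\mathbb{R}^n$ is bilipschitz on $S/G$.
\item[(c)]
Statement (b) holds with $n=2d-1$.
\end{itemize}
When they hold, the maps in (b) and (c) can be chosen to have degree at most $|G|$.
\end{theorem}

Apart from the final sentence, this is the theorem of Cahill, Iverson, and Mixon.
We prove it after establishing two lemmas, neither of which assumes freeness.

\section{The moments of an orbit}
\label{sec.moments}

The group of order two suggests what to look for.

\begin{example}
\label{ex.sign}
For $G=\{\pm\operatorname{id}\}$, the second moment of $[x]$ is $xx^\top$.
If $x,y\in S$, then
\[
\|xx^\top-yy^\top\|_F^2
=2-2\langle x,y\rangle^2
=\tfrac{1}{2}\|x-y\|^2\|x+y\|^2.
\]
The smaller of $\|x\pm y\|$ equals $d([x],[y])$, and the larger is at least $\sqrt{2}$.
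This recovers the lower Lipschitz bound of $1$ from Example~16 in~\cite{CahillIM:24}.
\end{example}

For a general group, this factorization survives as an inequality.
Give $(\mathbb{R}^{d+1})^{\otimes m}$ its usual inner product, for which $\langle\bigotimes_i a_i,\bigotimes_i b_i\rangle=\prod_i\langle a_i,b_i\rangle$, and define the \textbf{moment map}
\[
M\colon\mathbb{R}^d\to(\mathbb{R}^{d+1})^{\otimes m},
\qquad
M(x):=\frac{1}{m}\sum_{h\in G}(1,hx)^{\otimes m}.
\]
This is a $G$-invariant polynomial map of degree at most $m$.
Its coordinates list, with repetition, the moments of $[x]$ of orders $0$ through $m$.

\begin{lemma}
\label{lem.product}
Every $x,y\in S$ satisfy
\[
\|M(x)-M(y)\|^2
\geq 2^{1-m}\prod_{g\in G}\|x-gy\|^2.
\]
\end{lemma}

\begin{proof}
For $x,y\in S$, put
\[
K(x,y):=\prod_{g\in G}\big(1-\langle x,gy\rangle\big)=2^{-m}\prod_{g\in G}\|x-gy\|^2.
\]
Then $K(x,x)=0$, and reindexing the product shows that $K(y,x)=K(x,y)=K(hx,h'y)$ for all $h,h'\in G$.
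Write $G=\{g_1,\ldots,g_m\}$ and consider the orthogonal transformation
\[
U:=\left[\begin{array}{cc}1&0\\0&-g_1\end{array}\right]\otimes\cdots\otimes\left[\begin{array}{cc}1&0\\0&-g_m\end{array}\right].
\]
By construction, $\langle(1,x)^{\otimes m},U(1,y)^{\otimes m}\rangle=K(x,y)$.
Averaging over the orbits of $x$ and $y$ does not change the right-hand side, and so $\langle M(x),UM(y)\rangle=K(x,y)$.
Thus, $w:=M(x)-M(y)$ satisfies
\[
\langle w,Uw\rangle
=K(x,x)-K(x,y)-K(y,x)+K(y,y)
=-2K(x,y).
\]
Cauchy--Schwarz now gives $2K(x,y)\leq\|w\|\|Uw\|=\|w\|^2$.
\end{proof}

\section{Dimension reduction}
\label{sec.reduction}

The same group illustrates how to discard coordinates.

\begin{example}
When $d\geq3$, every difference $xx^\top-yy^\top$ is a singular matrix.
The singular matrices form a closed cone, and so they are bounded away in angle from the line spanned by any fixed invertible matrix.
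Projecting along that line therefore shrinks these differences by at most a constant factor.
\end{example}

As long as there are at least $2d$ coordinates, some homogeneous polynomial is available to play the role of the determinant.

\begin{lemma}
\label{lem.projection}
Let $f\colon\mathbb{R}^d\to\mathbb{R}^n$ be a polynomial map with $n\geq2d$.
Then there exist a linear map $P\colon\mathbb{R}^n\to\mathbb{R}^{n-1}$ and $c>0$ such that
\[
\|Pf(x)-Pf(y)\|\geq c\|f(x)-f(y)\|
\qquad
\forall x,y\in S.
\]
\end{lemma}

\begin{proof}
Say $f$ has degree at most $r$, and let $H_k$ be the space of real homogeneous polynomials of degree $k$ in $n$ variables.
Consider the linear map that sends $q\in H_k$ to the function
\[
S\times S\to\mathbb{R},
\qquad
(x,y)\mapsto q\big(f(x)-f(y)\big).
\]
This function is a polynomial of degree at most $rk$.
Substituting $x_d^2=1-\sum_{i<d}x_i^2$ and $y_d^2=1-\sum_{i<d}y_i^2$ never raises the degree, so it is a combination of monomials in which $x_d$ and $y_d$ have exponent at most $1$ and the other $2d-2$ variables have exponent at most $rk$.
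Hence, our linear map has rank at most $4(rk+1)^{2d-2}$.
On the other hand, $\dim H_k=\binom{k+n-1}{n-1}$ is a polynomial in $k$ of degree $n-1>2d-2$.
For large $k$, there is therefore a nonzero $q\in H_k$ with
\begin{equation}
\label{eq.relation}
q\big(f(x)-f(y)\big)=0
\qquad
\forall x,y\in S.
\end{equation}

Choose a unit vector $v$ with $q(v)\neq0$, and let $P$ be the orthogonal projection onto $v^\perp\cong\mathbb{R}^{n-1}$.
The compact set $Z:=\{w\in\mathbb{R}^n:\|w\|=1,~q(w)=0\}$ contains neither $v$ nor $-v$, so there is $c>0$ such that $\|Pw\|\geq c$ for all $w\in Z$.
By \eqref{eq.relation} and homogeneity, every nonzero $f(x)-f(y)$ with $x,y\in S$ is a multiple of a member of $Z$, and the claim follows.
\end{proof}

\section{Characterization by free actions}
\label{sec.proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
For (a)$\Rightarrow$(b), we show that $M$ is bilipschitz on $S/G$.
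By freeness and compactness, there is $\delta>0$ such that $\|y-gy\|\geq\delta$ for every $y\in S$ and every $g\neq\operatorname{id}$ in $G$.
Given two orbits in $S$, select representatives with $\|x-y\|=d([x],[y])$.
Then each $g\neq\operatorname{id}$ satisfies
\[
\delta\leq\|y-gy\|\leq\|y-x\|+\|x-gy\|\leq2\|x-gy\|.
\]
Using this for $m-1$ of the factors in Lemma~\ref{lem.product} gives
\begin{equation}
\label{eq.lower}
\|M(x)-M(y)\|\geq\big(\delta/\sqrt{8}\big)^{m-1}\cdot d([x],[y]).
\end{equation}

For (b)$\Rightarrow$(c), let $f$ be as in (b).
If $n\geq2d$, then the map $Pf$ from Lemma~\ref{lem.projection} is again $G$-invariant, polynomial, and bilipschitz on $S/G$.
Repeat until $n\leq2d-1$, and append zero coordinates if necessary.
These steps do not raise the degree, so starting from $f=M$ also proves the degree bound.

For (c)$\Rightarrow$(a), suppose some $g\neq\operatorname{id}$ in $G$ fixes $x\in S$, and let $f$ be any $G$-invariant polynomial map.
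Since $g\neq\operatorname{id}$, there is a unit vector of the form $v=gu-u$.
It is orthogonal to $x$ because $g^{-1}x=x$.
Differentiating $f\circ g=f$ at $x$ gives $Df(x)g=Df(x)$, and so $Df(x)v=0$.
The curve $y(t):=x\cos t+v\sin t$ therefore lies in $S$ and satisfies $\|f(y(t))-f(x)\|=o(|t|)$ as $t\to0$.
Since $[x]$ is finite, its closest point to $y(t)$ is $x$ whenever $|t|$ is small, in which case
\[
d([y(t)],[x])=\|y(t)-x\|\geq|\sin t|.
\]
Thus, no $\alpha>0$ satisfies \eqref{eq.bilipschitz}.
\end{proof}

This completes the proof of the characterization.
We close by recording what the argument says about distortion and degree.

\begin{corollary}
Suppose $d\geq2$ and $G\leq O(d)$ has finite order $m\geq2$ and acts freely on $S$.
Then $M$ has distortion at most $m^{m-1/2}$ on $S/G$, regardless of $d$.
\end{corollary}

\begin{proof}
Each $g\neq\operatorname{id}$ in $G$ is a normal matrix whose eigenvalues are $m$th roots of unity other than $1$.
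Then $\|y-gy\|\geq2\sin(\pi/m)\geq4/m$ for $y\in S$, and \eqref{eq.lower} gives $\alpha=(\sqrt{2}/m)^{m-1}$.
Next, for $x,y\in S$ with $t:=\langle x,y\rangle$, the mean value theorem gives
\[
\|(1,x)^{\otimes m}-(1,y)^{\otimes m}\|^2
=2\big(2^m-(1+t)^m\big)
\leq m2^m(1-t)
=m2^{m-1}\|x-y\|^2.
\]
By averaging over $G$ and minimizing over representatives, we may take $\beta=\sqrt{m}\,(\sqrt{2})^{m-1}$.
\end{proof}

We make no claim that this distortion bound is sharp.
The degree bound in Theorem~\ref{thm.main}, however, cannot be lowered in general.

\begin{example}
Let the $m$th roots of unity act on $\mathbb{C}\cong\mathbb{R}^2$ by multiplication, which is free on the circle.
An invariant polynomial is a combination of monomials $z^a\overline{z}^b$ with $a\equiv b\pmod m$.
If its degree is less than $m$, then $a=b$ in each of these monomials, and so it is constant on the circle.
\end{example}

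\end{document}
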